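\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\coNP}{\textsf{coNP}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Gorenstein unimodular cones]{Gorenstein unimodular cones:\\ forbidden faces and complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unimodular matrix defines a convex cone and hence an affine toric variety. Braid cones of posets and cones of circulations in digraphs are the two basic examples. We show that the variety is Gorenstein if and only if no face of the cone defines the Segre cone over $\mathbb{P}^{p-1}\times\mathbb{P}^{q-1}$ with $2\le p<q$, and that it then has a projective crepant resolution. Next, we give a polynomial time algorithm which decides the Gorenstein property for every unimodular matrix. It rests on a gluing theorem for $3$-sums, in which either summand is replaced by a poset with at most seven elements. Finally, we prove that the problem becomes \coNP-complete when a single row is added to the matrix, even for normal lattice polytopes given by the list of all their lattice points.
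\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A toric variety of combinatorial origin usually comes with a short list of monomial generators. The Gorenstein property is a condition on the rays of the dual cone, and there can be exponentially many of these. It is therefore not clear in advance which families of toric varieties have a usable Gorenstein criterion.

Hallam and Machacek~\cite{HM} studied this problem for the braid cone of a poset. They reduced it to biconnected posets and gave an \textsf{XP}-algorithm for posets with a minimum or a maximum. They asked for a good characterization and an efficient test in general~\cite[Questions 7.1 and 7.2]{HM}. Our aim is to locate the boundary of tractability among all normal affine toric varieties. Braid cones belong to the much larger class of cones defined by unimodular matrices. On this class we find both a list of forbidden singularities and a polynomial time test. One row beyond it, no good characterization exists unless $\textsf{NP}=\coNP$.

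The closest earlier work concerns digraphs, and is not phrased in terms of toric varieties. A digraph is \emph{weightable} if its arcs can be weighted so that every directed cycle has weight one. Seymour characterized these digraphs by excluding double cycles (see~\cite[4.2]{BCS}), and Berger, Carter and Seymour~\cite{BCS} recognize them in polynomial time. In our language these are results on cones of circulations, and we use their algorithm as a subroutine. A parity version of the problem for regular matroids is studied in~\cite{HSW}. Gorenstein criteria for other toric rings coming from graphs, matroids and signed posets can be found in~\cite{OH,HLMMV,LM,Mat}. Related hardness results are known for the integrality of polyhedra~\cite{PY} and for vertex enumeration~\cite{KBBEG}.

The rest of this section fixes notation. Section~\ref{sec:weight} contains a short proof that a $\Q$-Gorenstein unimodular cone is Gorenstein and has a crepant resolution. For braid cones, the first statement is~\cite[Conjecture 7.3]{HM}. Our three main results follow. In Section~\ref{sec:segre} we show that the minimal non-Gorenstein unimodular cones are Segre cones (Theorem~\ref{thm:segre}). Section~\ref{sec:glue} describes how the Gorenstein property behaves under $2$-sums and $3$-sums, and Section~\ref{sec:alg} combines this with Seymour's decomposition of regular matroids to obtain the polynomial time test (Theorem~\ref{thm:alg}). The hardness result is Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. We end with some open problems in Section~\ref{sec:conclusion}.

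\subsection{Unimodular cones}
We refer to~\cite{Oxley} for matroids and to~\cite{Sch} for unimodular matrices and linear programming. The indicator vector of a set $S$ is written $\one_S$.

Let $A$ be an integer matrix of rank $n$ with columns $a_e\in M=\Z^n$ indexed by $e\in E$, and let $N$ be the lattice dual to $M$. We set
\[\sigma_A=\{v\in N_\R \mid \langle a_e,v\rangle\ge 0 \text{ for all } e\in E\}.\]
We call $A$ and $\sigma_A$ \emph{unimodular} if every $n\times n$ minor of $A$ is $0$ or $\pm1$. In this case $v\mapsto(\langle a_e,v\rangle)_e$ identifies $N_\R$ with the row space $L\subseteq\R^E$, the lattice $N$ with $L\cap\Z^E$, and $\sigma_A$ with
\[\sigma_L=L\cap\R^E_{\ge0}.\]
The spaces $L$ which arise are the \emph{regular} ones: every nonzero vector of minimal support is a multiple of a $\{0,\pm1\}$-vector. These $\{0,\pm1\}$-vectors are the \emph{circuits} of $L$. Their supports are the circuits of a regular matroid, which we call the matroid of $L$. By Camion's theorem, this matroid determines $L$ up to negating coordinates. Regularity is preserved by \emph{deleting} a coordinate (setting it to zero) and by \emph{contracting} it (forgetting it). In particular, faces of unimodular cones are unimodular.

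A digraph $D$ gives two regular spaces. Its \emph{flow space} consists of all circulations and has a graphic matroid. Its \emph{tension space} consists of the vectors $(y_j-y_i)_{i\to j}$, where $y$ is a function on the vertices, and has a cographic matroid. For the Hasse diagram of a poset, the cone of nonnegative tensions is the \emph{braid cone}. An \emph{upset} of $D$ is a set of vertices which no arc leaves. If $D$ is connected, the nonnegative circuits of the tension space come from $y=\one_U$, where $U$ is an upset and both $U$ and its complement are nonempty and connected (compare~\cite[Lemma 2.2]{HM}). Here and below, connectedness ignores the directions of arcs.

\subsection{The toric varieties and their singularities}
Our reference for toric geometry is~\cite{CLS}. We write $U_\sigma$ for the affine toric variety of a strongly convex rational cone $\sigma$, and we apply adjectives of $U_\sigma$ to $\sigma$ as well. The \emph{ray generators} of $\sigma$ are the primitive lattice vectors on its rays. The cone is \emph{$\Q$-Gorenstein} if some linear function equals $1$ on all ray generators, and \emph{Gorenstein} if this function can be chosen in $M$. A subdivision of a Gorenstein cone into smooth cones which adds no rays gives a crepant resolution of $U_\sigma$. The resolution is projective when the subdivision is regular.

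\section{Ray generators, weightings, and crepant resolutions}\label{sec:weight}

Throughout this section $L$ is regular. The smallest face of $\sigma_L$ containing a point $x$ spans the space of vectors in $L$ whose support lies in $\supp x$. Hence the ray generators of $\sigma_L$ are the nonnegative circuits, and so they are $\{0,1\}$-vectors. The following notion extends the Gorenstein labelings of~\cite{HM} and the weightings of~\cite{BCS}.

\begin{definition}
A \emph{weighting} of a cone is a linear function taking the value $1$ on every ray generator.
\end{definition}

The next lemma is a form of the directed circuit bases used in~\cite{HSW,BCS}.

\begin{lemma}\label{lem:flag}
Let $0=F_0\subset F_1\subset\dots\subset F_r=\sigma_L$ be a maximal chain of faces, and let $C_i\in F_i\setminus F_{i-1}$ be ray generators. Then $C_1,\dots,C_r$ is a basis for the lattice points in the span of $\sigma_L$, and some $w\in\Z^E$ has $w\cdot C_i=1$ for all $i$. If $\sigma_L$ has a weighting, then $w$ is one.
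\end{lemma}
\begin{proof}
Choose a coordinate $e_i$ which vanishes on $F_{i-1}$ but not on $F_i$. It equals $1$ on $C_i$ and $0$ on $C_j$ for $j<i$. Thus the coordinates $e_1,\dots,e_r$ of $C_1,\dots,C_r$ form a unitriangular matrix, which gives the first two claims. Any weighting agrees with $w$ on the $C_i$, and hence on $\sigma_L$.
\end{proof}

We now use the pulling argument familiar from compressed polytopes~\cite{Sta,Sul}.

\begin{proposition}\label{prop:crepant}
A $\Q$-Gorenstein unimodular cone is Gorenstein, and its toric variety has a projective crepant resolution.
\end{proposition}
\begin{proof}
The first statement is contained in Lemma~\ref{lem:flag}. For the second, order the rays, and triangulate each face by joining its first ray to the triangulations of its facets not containing that ray. This pulling triangulation is regular~\cite[Section 4.3]{DRS} and adds no rays. The generators of each maximal cone are as in Lemma~\ref{lem:flag}, so the cones are smooth.
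\end{proof}

\section{Gorensteinness and Segre faces}\label{sec:segre}

For $p,q\ge2$, let $\sigma_{p,q}$ be the braid cone of the poset with $p$ minimal elements, each below all of $q$ maximal elements. Its toric variety is the affine cone over the Segre embedding of $\mathbb{P}^{p-1}\times\mathbb{P}^{q-1}$. The ray generators are the $p+q$ vertex stars of the Hasse diagram. The only relation among them says that the $p$ lower stars and the $q$ upper stars have the same sum. So $\sigma_{p,q}$ is Gorenstein if and only if $p=q$.

As an example, replace each edge of a cycle of length $q\ge3$ by two opposite arcs. The directed cycles are $q$ digons and two long cycles, and the cone of circulations is $\sigma_{2,q}$. This is the double cycle mentioned in the introduction.

We will show that there are no other obstructions. The first step does not need unimodularity. Product decompositions of a similar kind are known for Hibi rings~\cite{HMP} and for nearly Gorenstein $(0,1)$-polytopes~\cite{HKMM}.

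\begin{proposition}\label{prop:product}
Let $L\subseteq\R^E$ be a rational subspace spanned by $\sigma=L\cap\R^E_{\ge0}$, and suppose all ray generators of $\sigma$ are $\{0,1\}$-vectors. If every facet of $\sigma$ has a weighting but $\sigma$ does not, then $\sigma^\vee$ is the cone over a product of two polytopes of positive dimension.
\end{proposition}
\begin{proof}
We keep one coordinate for each facet and forget the others. The remaining coordinates span $L^*$ because $\sigma$ is strongly convex. Let $z$ be a vertex of the polyhedron $\{x\in L\mid x_e\ge1\text{ for all }e\}$ and put $B=\{e\mid z_e=1\}$. The coordinates in $B$ span $L^*$. For $e\in B$, let $w_e$ be the linear function on $L$ which is a weighting of the facet $x_e=0$ and vanishes at $z$.

Let $C$ be a ray generator. Then $z-C\in\sigma$. Write $z-C$ as a nonnegative combination of ray generators, and let $\ell(C)-1$ be the sum of the coefficients. If $e\in B$ and $C_e=1$, then all generators used lie in the facet $x_e=0$, so $w_e(z-C)=\ell(C)-1$. If $C_e=0$, then $w_e(C)=1$. In both cases
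\begin{equation}\label{eq:ell}
w_e(C)=1-\ell(C)\,C_e .
\end{equation}
The function $\ell$ is not constant, since otherwise $w_e+\ell x_e$ would be a weighting of $\sigma$.

Put $V=L/\R z$ and define linear maps $\varphi,\psi\colon V\to\R^{B\times B}$ by
\[\varphi(x)_{e,f}=x_e-x_f,\qquad \psi(x)_{e,f}=w_f(x)-w_e(x).\]
The map $\varphi$ is injective, and $\psi(C)=\ell(C)\varphi(C)$ by~\eqref{eq:ell}. The classes of the ray generators span $V$. They are nonzero because $z$ is an interior point and $\sigma$, having no weighting, is not a ray. So $\varphi^{-1}\psi$ is an operator on $V$ for which each $C$ is an eigenvector with eigenvalue $\ell(C)$. Grouping the eigenspaces, we get $V=V'\oplus V''$ with both summands nonzero and every ray generator in one of them.

The cone $\sigma^\vee$ is the cone over the polytope $\{u\in\sigma^\vee\mid u(z)=1\}$. Subtracting one of its points $u_0$ turns it into the full-dimensional polytope
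\[\{u\in V^*\mid u(C)\ge -u_0(C)\text{ for all ray generators }C\}.\]
Each inequality involves only $(V')^*$ or only $(V'')^*$, so this is a product.
\end{proof}

\begin{theorem}\label{thm:segre}
A unimodular cone is Gorenstein if and only if none of its faces, with the induced lattice, is isomorphic to $\sigma_{p,q}$ with $2\le p<q$.
\end{theorem}
\begin{proof}
($\Rightarrow$) A weighting restricts to a weighting of every face.

($\Leftarrow$) Let $\sigma$ be a minimal non-Gorenstein face. After deleting and contracting coordinates we have $\sigma=\sigma_L$, where $L$ is regular, $\sigma$ spans $L$, and the coordinates correspond to the facets. The lattice is unchanged, since any linear basis chosen from the columns of a unimodular matrix is a lattice basis. By Propositions~\ref{prop:crepant} and~\ref{prop:product}, the coordinate functions are positive multiples of the vertices of a product $\Pi'\times\Pi''$, placed in an affine hyperplane of $L^*$. So the affine matroid of these vertices is the column matroid of a unimodular matrix. It is therefore binary: the symmetric difference of two distinct minimal dependent sets is dependent.

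Suppose $\Pi'$ is not a simplex, and take a minimal affine dependence $\sum_{i=1}^k\lambda_iv_i=0$ among its vertices. As $k\ge3$, we may assume $\lambda_1$ and $\lambda_2$ have the same sign. Let $y\ne y'$ be vertices of $\Pi''$. The sets $\{v_1,\dots,v_k\}\times\{y\}$ and $\{v_1,v_2\}\times\{y,y'\}$ are minimal dependent, with symmetric difference
\[\{(v_1,y'),(v_2,y'),(v_3,y),\dots,(v_k,y)\}.\]
The first components show that a dependence of this set must be a multiple of $\lambda$. The second components then give $(\lambda_1+\lambda_2)(y'-y)=0$, a contradiction. Hence $\Pi'$ is a simplex, and so is $\Pi''$.

If they have $p$ and $q$ vertices, then $L$ is obtained from the tension space defining $\sigma_{p,q}$ by scaling the coordinates by positive numbers. Each vertex star is a minimal support, so by regularity the scaling factors are constant on each star, and hence constant. Thus $\sigma=\sigma_{p,q}$, and $p\ne q$ since $\sigma$ is not Gorenstein.
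\end{proof}

The components of the non-Gorenstein locus of a toric variety are the orbit closures of the minimal non-Gorenstein faces. So the proof also gives the following.

\begin{corollary}
Let $\sigma$ be unimodular. Near a general point of any component of its non-Gorenstein locus, $U_\sigma$ is the product of a torus and the Segre cone over $\mathbb{P}^{p-1}\times\mathbb{P}^{q-1}$ for some $2\le p<q$.
\end{corollary}

\section{Gorensteinness and gluing}\label{sec:glue}

Theorem~\ref{thm:segre} does not give an efficient test, as a cone may have exponentially many faces. We will instead cut the cone into pieces. The reduction to biconnected components in~\cite[Theorem 4.3]{HM} treats direct sums. Here we treat $2$-sums and $3$-sums, where the two sides interact.

\subsection{Sums and paths}
Let $Z$ be a set with two or three elements, and let $H=\R^Z/\R\one_Z$. The classes of the vectors $\one_S$ with $\varnothing\ne S\subsetneq Z$ will be called \emph{units}. Every unit has a representative $\pm\one_{\{j\}}$. When $|Z|=3$ there are six units. We number them cyclically as $t_0,\dots,t_5$, so that $t_{k-1}+t_{k+1}=t_k$ and $t_{k+3}=-t_k$. See Figure~\ref{fig:gadget}.

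For $i=1,2$, let $L_i\subseteq\R^{E_i\sqcup Z}$ be a regular space which has $\one_Z$ as a circuit. Define
\[L_1\star L_2=\{(x_1,x_2)\in\R^{E_1\sqcup E_2}\mid (x_1,z)\in L_1\text{ and }(x_2,z)\in L_2\text{ for some }z\in\R^Z\}.\]
For $|Z|=3$ this is the usual real form of the $3$-sum of regular matroids~\cite[Section 19.4]{Sch}. A $2$-sum along a coordinate $j$ takes this form after \emph{doubling} $j$, that is, after replacing $z_j$ by the difference of two new coordinates. For $Z=\varnothing$ we read $\star$ as the direct sum.

Let $\overline L_i$ be the projection of $L_i$ to $\R^{E_i}$. The only vectors of $L_i$ supported in $Z$ are the multiples of $\one_Z$. So each $x\in\overline L_i$ determines the class of $z$ in $H$, which we denote by $\pi(x)$. Then $L_1\star L_2$ is the fiber product $\overline L_1\times_H\overline L_2$.

\begin{lemma}\label{lem:unit}
Let $x\in\overline L_i$ with $\pi(x)\ne0$, and let $V$ be the space of vectors in $\overline L_i$ with support in $\supp x$.
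\begin{enumerate}
\item[(a)] If $\dim V=1$, then $\pi(x)$ is a positive multiple of a unit.
\item[(b)] If $\pi$ is injective on $V$ and $\pi(x)$ is a unit, then $x$ is a $\{0,\pm1\}$-vector.
\end{enumerate}
Moreover, $L_1\star L_2$ is regular, and $\pi$ maps each of its circuits to $0$ or to a unit.
\end{lemma}
\begin{proof}
In case (a), the vectors of $L_i$ supported in $\supp x\cup Z$ are spanned by $\one_Z$ and a lift $(x,z)$. So $(x,z-z_j\one_Z)$ has minimal support for each $j\in Z$. By regularity, every nonzero difference $z_k-z_j$ has the same absolute value as the nonzero entries of $x$. Hence $z$ takes exactly two values. In case (b), a lift $(x,\pm\one_{\{j\}})$ has minimal support in $L_i$, so it is a circuit.

Now let $(x_1,x_2)$ have minimal support in $L_1\star L_2$. If $\pi(x_1)=0$, then one $x_i$ vanishes and the other has minimal support in its $L_i$. Otherwise, let $V_1,V_2$ be the corresponding spaces. As $V_1\times_HV_2$ is a line, $\pi$ is injective on both, and one of them is a line. Apply (a) to that side, rescale, and apply (b) to both sides.
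\end{proof}

Put $\sigma=\sigma_{L_1\star L_2}$ and $\kappa=\pi(\sigma)$. By the lemma, $\kappa$ is generated by units. \emph{For the rest of this section we assume that $\kappa$ spans $H$.} The projection of $\sigma$ to side $i$ is
\[\sigma_i=\{x\in\overline L_i\mid x\ge0,\ \pi(x)\in\kappa\},\]
and $\sigma=\sigma_1\times_H\sigma_2$. The following names are suggested by the case of circulations.

\begin{definition}
For a unit $t\in\kappa$, a \emph{$t$-path} on side $i$ is a vertex of $\{x\in\sigma_i\mid\pi(x)=t\}$. It is \emph{prime} if it spans a ray of $\sigma_i$. An \emph{internal generator} on side $i$ is a ray generator of $\{x\in\sigma_i\mid\pi(x)=0\}$.
\end{definition}

\begin{lemma}\label{lem:paths}
The following hold.
\begin{enumerate}
\item[(a)] Every path is a $\{0,1\}$-vector.
\item[(b)] If $|Z|=2$, every path is prime. If $|Z|=3$, a $t_k$-path which is not prime is the sum of a prime $t_{k-1}$-path and a prime $t_{k+1}$-path.
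\item[(c)] The ray generators of $\sigma$ are the internal generators, extended by zero, and the pairs $(x_1,x_2)$ of $t$-paths in which at least one $x_i$ is prime.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:unit}(b). Every ray of $\sigma_i$ is the image of a ray of $\sigma$, so it is mapped to zero or to the ray of a unit. A point over $t$ is a path exactly when $\pi$ is injective on the span of the smallest face $F$ of $\sigma_i$ containing it. If it is not prime, then $\pi(F)$ is a two-dimensional strongly convex cone which is generated by two units and has $t$ in its interior. These units must be the neighbors of $t$, which proves (b).

The nonnegative circuits of $L_1\star L_2$ with $\pi=0$ are the internal generators. For a point $(x_1,x_2)$ over a unit $t$, let $F_i$ be the smallest face of $\sigma_i$ containing $x_i$. The point spans a ray exactly when the fiber product of the spans of $F_1$ and $F_2$ is a line. This says that $\pi$ is injective on both spans and that one of them is a line. The point is then primitive by (a). This proves (c).
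\end{proof}

\subsection{Shortest paths}
Fix a linear function $w(x_1,x_2)=w_1(x_1)+w_2(x_2)$. We assume it is \emph{positive}, meaning that it has integer coefficients and is positive on $\sigma\setminus\{0\}$. For a unit $t\in\kappa$, set
\[d_i(t)=\min\{w_i(x)\mid x\in\sigma_i,\ \pi(x)=t\}.\]
Since $w_i$ is positive on the internal generators, the minimizers form a polytope. Its vertices are paths, which we call \emph{shortest}. In particular $d_i(t)$ is an integer. Positivity gives
\begin{equation}\label{eq:pos}
d_1(t)+d_2(t)\ge1,\qquad\text{and}\qquad d_i(t)+d_i(-t)\ge1\ \text{ if }-t\in\kappa.
\end{equation}
Suppose $|Z|=3$ and $t_k$ is interior to $\kappa$, or equivalently $t_{k\pm1}\in\kappa$. The \emph{defect} of a function $d$ at $t_k$ is $d(t_{k-1})+d(t_{k+1})-d(t_k)$. Adding paths shows that the defects of $d_i$ are nonnegative. Finally, let $\cP_i$ be the set of units $t$ for which side $i$ has a $t$-path that is both prime and shortest, and let $\cP=\cP_1\cup\cP_2$.

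\begin{lemma}\label{lem:prime}
If a unit $t\in\kappa$ is not in $\cP_i$, then $|Z|=3$, both neighbors of $t$ lie in $\cP_i$, and $d_i$ has defect $0$ at $t$. The cone $\kappa$, the functions $d_i$ and the sets $\cP_i$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
For the first statement, apply Lemma~\ref{lem:paths}(b) to a shortest $t$-path. Its two summands must be shortest as well.

Linear programming gives $\kappa$ and $d_i$. It remains to decide whether $t_k\in\cP_i$ when the defect at $t_k$ is $0$. Let $\Pi_-,\Pi,\Pi_+$ be the polytopes of minimizers over $t_{k-1},t_k,t_{k+1}$. Then $\Pi_-+\Pi_+\subseteq\Pi$, and by Lemma~\ref{lem:paths}(b) equality holds exactly when $t_k\notin\cP_i$. All three polytopes have $\{0,1\}$-vertices, so $\Pi_-$ and $\Pi_+$ are supported on disjoint sets of coordinates. Each of them consists of all nonnegative points of its affine hull, and so the same is true of their sum. Therefore equality holds if and only if $\dim\Pi=\dim\Pi_-+\dim\Pi_+$. This can be checked by linear programming.
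\end{proof}

We say $w$ is \emph{balanced} if $d_1+d_2=1$ on $\cP$. In that case Lemma~\ref{lem:prime} shows that $d_1+d_2=2$ on the remaining units of $\kappa$.

\begin{lemma}\label{lem:criterion}
A positive function $w$ is a weighting of $\sigma$ if and only if it is balanced and the following holds for $i=1,2$.
\begin{enumerate}
\item[$(C_i)$] On side $i$, every internal generator has weight $1$, every prime path is shortest, and every $t$-path with $t\in\cP_{3-i}$ is shortest.
\end{enumerate}
\end{lemma}
\begin{proof}
($\Rightarrow$) Let $x_1,x_2$ be $t$-paths, one of them prime. By Lemma~\ref{lem:paths}(c) and~\eqref{eq:pos},
\[1=w_1(x_1)+w_2(x_2)\ge d_1(t)+d_2(t)\ge1.\]
So both paths are shortest and $d_1(t)+d_2(t)=1$. Internal generators are ray generators of $\sigma$, so all the conditions follow.

($\Leftarrow$) Let $x_1,x_2$ be $t$-paths with $x_1$ prime, say. Then $x_1$ is shortest by $(C_1)$, so $t\in\cP_1$. Now $x_2$ is shortest by $(C_2)$, and the pair has weight $d_1(t)+d_2(t)=1$.
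\end{proof}

Being balanced leaves very few possibilities for $d_2$. A \emph{corner function} on $H$ is a function
\[g(z)=\max_{j\in Z}(\varepsilon z_j)+\sum_{j\in Z}c_jz_j,\qquad \varepsilon=\pm1,\quad c_j\in\Z,\quad \varepsilon+\sum_{j\in Z} c_j=0.\]
When $|Z|=3$ its defects are alternately $1$ and $0$. For $\varepsilon=1$ the zeros are at the units $\one_{\{j\}}$, and for $\varepsilon=-1$ they are at the other three.

\begin{lemma}\label{lem:corner}
If $w$ is balanced, then there are a corner function $g$ and a set $\Lambda$ of units in $\kappa\setminus\cP$ such that $g=d_2-1$ on $\Lambda$ and $g=d_2$ on all other units of $\kappa$.
\end{lemma}
\begin{proof}
If $t$ and $-t$ both lie in $\cP$, then~\eqref{eq:pos} forces $d_2(t)+d_2(-t)=1$. When $|Z|=2$, this equation is the only constraint on the values of a corner function, so we can take $\Lambda=\varnothing$.

Let $|Z|=3$. Two consecutive units form a lattice basis, so an integer function on the units of $\kappa$ is determined by its defects up to an integer linear function. It therefore suffices to make the defects alternate between $1$ and $0$. Write $\delta_k$ for the defect of $d_2$ at $t_k$. Whenever the left side is defined,
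\begin{equation}\label{eq:width}
\delta_{k+1}+\delta_{k+2}=d_2(t_k)+d_2(-t_k).
\end{equation}

Suppose first that $\kappa\ne H$. We may assume its units are $t_0,\dots,t_m$ with $1\le m\le3$, and $t_0,t_m\in\cP$ by Lemma~\ref{lem:prime}. If $m=1$ there are no defects. If $m=2$, the defects of $d_1$ and $d_2$ at $t_1$ add up to $2-(d_1+d_2)(t_1)\le1$, so $\delta_1\in\{0,1\}$. If $m=3$, then $\delta_1+\delta_2=1$ by~\eqref{eq:width}. In each case we take $\Lambda=\varnothing$.

Now suppose $\kappa=H$, and let $r$ units lie outside $\cP$. No two of them are adjacent, so $r\le3$, and $\delta$ vanishes at each of them. The sum of $d_1+d_2$ over all units is $6+r$, and the sum of $d_1$ is at least $3$ by~\eqref{eq:pos}. Hence
\[s:=\sum_k\delta_k=\sum_kd_2(t_k)\le3+r.\]
By~\eqref{eq:width} and~\eqref{eq:pos} we have $\delta_k+\delta_{k+1}=\delta_{k+3}+\delta_{k+4}\ge1$. So, up to rotation,
\[\delta=a(1,0,1,0,1,0)+(b_0,b_1,b_2,b_0,b_1,b_2)\]
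with nonnegative integers $a,b_0,b_1,b_2$. This vector has sum $s\le6$, has no two consecutive zeros, and has at least $s-3$ zeros. Up to rotation it is one of
\[(1,0,1,0,1,0),\quad(0,1,1,0,1,1),\quad(2,0,1,1,1,0),\quad(2,0,2,0,2,0).\]
Let $\Lambda$ consist of $s-3$ units outside $\cP$. Lowering a function by $1$ at a unit raises the defect there by $1$ and lowers the two neighboring defects by $1$. In each of the four cases, doing this on $\Lambda$ makes the defects alternate.
\end{proof}

\subsection{Replacing a side by a poset}
Assume $w$ is balanced, and take $g$ and $\Lambda$ from Lemma~\ref{lem:corner}. Negating the coordinates in $Z$ in both summands does not change their sum, so we may assume $\varepsilon=1$. We build an acyclic digraph $G_2$ to stand in for side $2$.
\begin{itemize}
\item Start with the vertex set $Z\cup\{m\}$ and an arc $j\to m$ for each $j\in Z$.
\item For each facet $z_j\le z_k$ of $\kappa$, add an arc $j\to k$.
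\item If $Z=\{j,k,l\}$ has three elements and $\one_{\{j\}}\in\cP_2\cup\Lambda$, add a vertex $n_j$ and arcs $k\to n_j$, $l\to n_j$, $n_j\to m$.
\end{itemize}
Now adjoin a vertex $o$ with an arc $o\to j$ for each $j\in Z$, and let $j$ also name this arc. Let $L_{G_2}$ be the tension space of the enlarged digraph. It has $\one_Z$ as a circuit, and $\pi$ sends the tension of $y$ to the class of $y|_Z$. The enlarged digraph is planar, with $o$ in the outer face of Figure~\ref{fig:gadget}, so $L_{G_2}$ is also a flow space. We put
\[w_{G_2}(y)=y_m+\sum_{j\in Z}c_jy_j.\]
The coefficients sum to zero, so this is an integer combination of the arc coordinates of $G_2$. Exchanging the two sides defines $G_1$ and $w_{G_1}$.

\begin{figure}
\centering
\begin{tikzpicture}[>=latex]
\foreach \a/\s in {90/{1},150/{1,2},210/{2},270/{2,3},330/{3},30/{1,3}}{
  \draw[->] (0,0)--(\a:1.3);
  \node at (\a:1.85) {$\one_{\{\s\}}$};}
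\begin{scope}[shift={(7,-0.2)}]
\node (a) at (90:2) {$1$};
\node (b) at (-2.2,-1.6) {$2$};
\node (c) at (2.2,-1.6) {$3$};
\node (m) at (0,0.2) {$m$};
\node (n) at (0,-1.1) {$n_1$};
\draw[->] (a)--(m); \draw[->] (b)--(m); \draw[->] (c)--(m);
\draw[->] (b)--(n); \draw[->] (c)--(n); \draw[->] (n)--(m);
\end{scope}
\end{tikzpicture}
\caption{The six units, and the digraph $G_2$ when $\kappa=H$ and $\cP_2\cup\Lambda$ contains $\one_{\{1\}}$ but neither $\one_{\{2\}}$ nor $\one_{\{3\}}$.}
\label{fig:gadget}
\end{figure}

\begin{theorem}\label{thm:split}
Let $w$ be positive and balanced. Then $w_1+w_{G_2}$ and $w_{G_1}+w_2$ are positive on the cones of $L_1\star L_{G_2}$ and $L_{G_1}\star L_2$. The function $w$ is a weighting of $\sigma$ if and only if both of them are weightings.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:criterion} and symmetry, it suffices to show that $w'=w_1+w_{G_2}$ is positive, and that it is a weighting exactly when $(C_1)$ holds. The nonnegative tensions of $G_2$ are mapped onto $\kappa$. So $\kappa$, $\sigma_1$, $d_1$ and $\cP_1$ are the same for the new sum as for the old one.

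We examine the new side. For an internal generator we may take $y|_Z=0$. Then $y_m\ne0$, so $y_m=1$ and the weight is $1$. For a $t$-path we may take $y|_Z=\one_S$. By Lemma~\ref{lem:paths}(a), $y=\one_U$ for an upset $U$ containing $m$, and the weight is $g(t)$. Thus all paths on this side are shortest, and condition $(C)$ of Lemma~\ref{lem:criterion} holds for it.

We claim that a prime $t$-path exists on this side if and only if $t\in\cP_2\cup\Lambda$. First consider a unit $t\in\kappa$ outside $\cP_2\cup\Lambda$. By Lemma~\ref{lem:prime} it is interior to $\kappa$, and $g$ agrees with $d_2$ at $t$ and at both neighbors. So $g$ has defect $0$ at $t$, which means $|Z|=3$ and $t=\one_{\{j\}}$. The complement of $U$ is then $\{k,l\}$, as there is no vertex $n_j$. No arc joins $k$ and $l$ because $t$ is interior, and so no $t$-path is prime. Conversely, let $t=\one_S\in\cP_2\cup\Lambda$. Choose the complement of $U$ to be $Z\setminus S$ if this is a single vertex, and $\{k,l,n_j\}$ otherwise. Then $U$ is an upset, and both it and its complement are connected. This gives a prime path.

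Now $d_1+g$ equals $1$ on $\cP\cup\Lambda$ and $2$ on the other units of $\kappa$. By Lemma~\ref{lem:paths}(c), $w'$ is positive, and it is balanced. By Lemma~\ref{lem:criterion}, it is a weighting if and only if $(C_1)$ holds and, in addition, every $t$-path on side $1$ with $t\in\Lambda$ is shortest. The additional condition follows from $(C_1)$. Indeed, such a path is prime or a sum of two prime paths. Prime paths are shortest, and $d_1$ has defect $0$ at $t$ since $t\notin\cP_1$.
\end{proof}

\section{A polynomial time algorithm}\label{sec:alg}

We first treat the pieces in Seymour's decomposition. We then put the decomposition in a form that is preserved by Theorem~\ref{thm:split}.

\subsection{Flows and tensions}
For flow spaces we quote the following.

\begin{theorem}[Berger, Carter and Seymour~\cite{BCS}]\label{thm:BCS}
Given a digraph and a rational function on its arcs, one can decide in polynomial time whether every directed cycle has total weight $1$.
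\end{theorem}

For tension spaces we argue directly. We abbreviate $w(\one_U)$ to $w(U)$.

\begin{lemma}\label{lem:tension}
Let $D$ be a connected digraph, and let $w$ be positive on its cone of nonnegative tensions. Then $w$ is a weighting if and only if, whenever there is no directed path from $i$ to $j$, some upset $U_{ij}$ with $w(U_{ij})=1$ contains $i$ but not $j$. This can be tested in polynomial time.
\end{lemma}
\begin{proof}
($\Rightarrow$) The upset generated by $i$ gives a point of the cone with $y_i>y_j$. So some ray generator has $y_i>y_j$.

($\Leftarrow$) Call an upset \emph{tight} if it has weight $1$. Nonempty proper upsets have weight at least $1$, and $w(U)+w(U')=w(U\cap U')+w(U\cup U')$. So if two tight sets meet and do not cover all vertices, then their intersection and union are tight. Let $X$ be an upset such that $X$ and its complement are nonempty and connected. We must show that $X$ is tight.

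Fix $i\in X$, and list the vertices outside $X$ so that each one after the first is adjacent to an earlier one. Suppose a tight set $W$ contains $i$ and avoids a nonempty initial part of the list. Let $j$ be the next vertex, adjacent to the earlier vertex $j'$. If $j\to j'$, then $W$ avoids $j$. If $j'\to j$, then $W$ and $U_{ij}$ both avoid $j'$, so $W\cap U_{ij}$ is tight. By induction there is a tight set $W_i$ with $i\in W_i\subseteq X$.

Now list $X$ in the same way. Suppose a tight set $W\subseteq X$ contains a nonempty initial part, and let the next vertex $i$ be adjacent to the earlier vertex $i'$. If $i'\to i$, then $i\in W$. If $i\to i'$, then $W$ and $W_i$ both contain $i'$, so $W\cup W_i$ is tight. By induction $X$ is tight.

For the test, minimize $w$ over order-preserving functions $y$ with values in $[0,1]$, $y_i=1$ and $y_j=0$. The vertices of this polytope are indicator vectors of upsets.
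\end{proof}

\subsection{A decomposition tree}
Recall that the cycles of a binary matroid are the disjoint unions of circuits. The cycles of the sum of two binary matroids are the symmetric differences of cycles that agree on the shared elements. We use Seymour's theorem~\cite{Sey} in the form given by Dinitz and Kortsarz~\cite{DK}; see~\cite[Section 3]{FGLS} for this statement.

\begin{theorem}\label{thm:DK}
For a regular matroid one can construct in polynomial time a tree whose nodes are matroids with the following properties. Each node is graphic, cographic, or obtained from $R_{10}$ by deletions and parallel extensions. Only adjacent nodes share elements. They share nothing, one element, or a triple which is a circuit of both. The sum of all nodes is the given matroid.
\end{theorem}

All we need about $R_{10}$ is that it has rank five and no circuit of size three. In the next lemma we arrange that shared cuts are vertex stars. This refinement is due to Aprile and Fiorini~\cite{AF}, and we include a proof of the algorithmic form we use.

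\begin{lemma}\label{lem:tree}
Given a regular space $L$, one can construct in polynomial time a tree of regular spaces whose $\star$-sum is $L$. Adjacent nodes share a set $Z$ of size $0$, $2$ or $3$, and each node is one of the following:
\begin{enumerate}
\item[(1)] a flow space;
\item[(2)] the tension space of a connected digraph in which each nonempty shared set is the set of all arcs at some vertex;
\item[(3)] a space whose matroid has rank at most five, with shared sets of size at most two.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from Theorem~\ref{thm:DK}. While a shared element is a loop in one of its two nodes, contract it in both. If it belonged to a shared triple, the other two elements now form a cycle in both nodes, and we delete one of them from both. These steps preserve the sum. At the end, no shared element is a loop and every shared triple is a circuit.

Consider a cographic node, given by a connected graph with vertex set $V$. Its shared triples are pairwise disjoint cuts $\partial X$, each with both sides connected. Suppose $\partial X$ and $\partial Y$ \emph{cross}, meaning that $X$ and $Y$ divide $V$ into four nonempty parts. By connectedness, $\partial X$ has edges inside both $Y$ and $V\setminus Y$, and similarly for $\partial Y$. After complementing, exactly one edge $e$ of $\partial X$ lies inside $Y$, and exactly one edge $f$ of $\partial Y$ lies inside $X$. Then $\partial(X\cap Y)=\{e,f\}$, so $e$ and $f$ are parallel in the matroid and we may exchange their names. This replaces $X,Y$ by $X\setminus Y,Y\setminus X$, and it lowers the sum of $|X|\,|V\setminus X|$ over all shared triples. After polynomially many steps no two of them cross.

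Suppose a shared triple $Z=\partial X$ has at least two vertices on each side. Each other shared triple lies inside $X$ or inside $V\setminus X$. Replace the node by three nodes. Two are the cographic matroids of the graphs obtained by shrinking $X$ or $V\setminus X$ to a vertex, with copies $Z',Z''$ of $Z$. Between them we put the graphic matroid of a triangle with tripled edges, on $Z\sqcup Z'\sqcup Z''$. Its cycles are the binary vectors $(z,z',z'')$ with $z+z'+z''$ constant. This is exactly the condition for cuts of the two smaller graphs to combine with $z$ to a cut of the original graph, so the sum is unchanged. Both $Z'$ and $Z''$ are stars. We repeat this until all shared triples in cographic nodes are stars. Then we double every shared single element. In a cographic node this subdivides an edge, and so creates a star.

Finally, choose a regular space for each node, and negate coordinates so that each $\one_Z$ is a circuit. The $\star$-sum is a regular space with the same matroid as $L$. By Camion's theorem it becomes $L$ after negating some coordinates. These are found by comparing the two matrices in standard form with respect to a common basis.
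\end{proof}

\begin{lemma}\label{lem:absorb}
Taking the $\star$-sum of a node of type (1) or (2) with a space $L_G$ from Section~\ref{sec:glue}, along one of its shared sets, gives a node of the same type.
\end{lemma}
\begin{proof}
For type (1), $L_G$ is a flow space, and a $2$-sum or $3$-sum of graphic matroids is graphic. For type (2), let $Z$ be the set of arcs at the vertex $o'$. They all leave $o'$ or all enter it, because $\one_Z$ is a circuit. Delete $o'$ and identify the other ends of these arcs with the vertices $Z$ of $G$, reversing all arcs of $G$ in the second case. The tension space of this digraph is the $\star$-sum. The center of another shared star is not an end of an arc in $Z$, so that star is unchanged.
\end{proof}

\subsection{The algorithm}
We can now put the pieces together.

\begin{algorithm}\label{alg:main}
\emph{Gorenstein test for unimodular cones}\\
\textbf{Input}: A unimodular matrix with row space $L$.\\
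\textbf{Output}: Whether $\sigma_L$ is Gorenstein.\\
\textbf{Method}:
\begin{enumerate}
\item Compute $w$ as in Lemma~\ref{lem:flag}. If $w$ is not positive, return ``No''.
\item Compute the tree of Lemma~\ref{lem:tree}.
\item While some tree has an edge, let $Z$ be its shared set, and let $L_1,L_2$ be the sums of the nodes on its two sides.
\begin{enumerate}
\item If $Z=\varnothing$ or $\kappa=0$, delete $Z$ from both nodes, remove the edge, and go on to the next edge.
\item If $|Z|=3$ and $\kappa$ spans only the line through $\one_{\{j\}}$, delete the other two elements of $Z$ from both nodes and double $j$.
\item If $w$ is not balanced, return ``No''.
\item Remove the edge. Attach $L_{G_2}$ to its end on side $1$ and $L_{G_1}$ to its end on side $2$. Give the two new trees the functions $w_1+w_{G_2}$ and $w_{G_1}+w_2$.
\end{enumerate}
\item Return ``Yes'' if the function on each remaining node is a weighting, and ``No'' otherwise.
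\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:main} decides in polynomial time whether a unimodular cone is Gorenstein. One can also find in polynomial time a weighting if the answer is yes, and a face $\sigma_{p,q}$ with $p\ne q$ if it is no.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:flag}, the cone is Gorenstein exactly when the function from step (1) is a weighting. We claim that throughout step (3) the functions on all trees are positive, and they are all weightings exactly when $\sigma_L$ is Gorenstein. A $\star$-sum does not change the vectors supported on one side, so each $\one_Z$ remains a circuit and Section~\ref{sec:glue} applies. In step (3a) the cone is the product of the two new cones. Step (3b) does not change the cone, and afterwards $\kappa$ spans $H$. Steps (3c) and (3d) are justified by Lemma~\ref{lem:criterion} and Theorem~\ref{thm:split}. So the answer is correct.

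Step (1) is linear programming, and each pass through step (3) is polynomial by Lemma~\ref{lem:prime}. There is one pass for each edge of the original tree. A pass adds a bounded number of coordinates. Its new coefficients are at most a constant times $1+\sum_e|w_e|$, because paths are $\{0,1\}$-vectors. So all data keep polynomial size.

Deleting and doubling as in steps (3a) and (3b) preserve the node types. By Lemma~\ref{lem:absorb}, nodes of types (1) and (2) keep their type to the end, and we test them by Theorem~\ref{thm:BCS} and Lemma~\ref{lem:tension}. A node of type (3) has circuits of size at most six, and it only undergoes $2$-sums with digraphs $G$ that have at most three arcs. Its final circuits have at most $18$ elements and can be listed.

If the answer is no, try to delete each coordinate in turn, and keep the deletion if the cone stays non-Gorenstein. This ends at a minimal non-Gorenstein face, which is a Segre face by Theorem~\ref{thm:segre}.
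\end{proof}

\section{Adding one row}\label{sec:hard}

In this section we show that Theorem~\ref{thm:alg} does not extend to normal toric varieties in general, unless $\textsf{P}=\textsf{NP}$. The hard cones are very close to braid cones of bounded posets, which are always Gorenstein~\cite[Theorem 3.3]{HM}.

\subsection{Weighted braid cones}
Let $D$ be an acyclic digraph on $V$ with a unique source $s$ and a unique sink $t\ne s$, and give each arc $i\to j$ an integer $c_{ij}$. Define
\[\sigma_{D,c}=\{(y,\lambda)\in\R^V\times\R\mid y_s=0,\ \lambda\ge0,\ y_j-y_i\ge c_{ij}\lambda\text{ for all arcs }i\to j\}.\]
This is $\sigma_A$ for the matrix with columns $(\one_{\{j\}}-\one_{\{i\}},-c_{ij})$ and $(0,1)$, with the row of $s$ omitted. Removing the last row leaves a totally unimodular matrix. Let $Q$ be the slice $\lambda=1$. An arc is \emph{tight} at $y\in Q$ if its inequality is an equality. We call $y$ \emph{linked} if $s$ and $t$ are joined by a path of tight arcs, ignoring directions.

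\begin{lemma}\label{lem:weighted}
The columns of $A$ generate the semigroup $\sigma_{D,c}^\vee\cap M$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] $\sigma_{D,c}$ is Gorenstein.
\item[(b)] $\sigma_{D,c}$ is $\Q$-Gorenstein.
\item[(c)] All linked points of $Q$ have the same coordinate $y_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
A lattice point $(b,\beta)$ lies in the dual cone exactly when some nonnegative flow $f$ with net inflows $b$ has $c\cdot f\ge-\beta$. These flows form a polytope because $D$ is acyclic, and it has integer vertices. So $f$ can be chosen integral, which proves the first statement.

The ray generators are of two kinds. Those with $\lambda=0$ come from upsets containing $t$ but not $s$, and they span the hyperplane $\lambda=0$. The others are the points $(y,1)$ with $y$ a vertex of $Q$; such $y$ are integral. So a weighting must have the form $y_t+\beta\lambda$. It exists exactly when $y_t$ is constant on the vertices of $Q$, and then $\beta$ is an integer. Every vertex is linked, since its tight arcs connect $V$. Conversely, if $y$ is linked, then $y_t$ is constant on the smallest face of $Q$ containing $y$, and this face contains a vertex.
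\end{proof}

\subsection{A reduction from satisfiability}
Take a formula in conjunctive normal form, with variables numbered $1,\dots,n$ and clauses numbered $n+1,\dots,k$, where $1\le n<k$. As in the problem of paths with forbidden pairs~\cite{GMO}, a path will choose one literal for each variable and for each clause.

The digraph has vertices $v_0,\dots,v_k$. For each variable $i$ it has two vertices $p$ in \emph{layer} $i$, one for each of its literals. For each clause $j$ it has a vertex $q$ in layer $j$ for each literal of the clause. Put $B=2k+1$ and $W=Bk|V|$. The arcs are as follows.
\begin{enumerate}
\item $v_{i-1}\to v_i$ with $c=-2$ for $1\le i\le k$, and $v_0\to v_k$ with $c=-1$.
\item $v_{i-1}\to p$ and $v_i\to p$ with $c=0$, for $p$ in layer $i$.
\item $q\to v_{j-1}$ and $q\to v_j$ with $c=0$, for $q$ in layer $j$.
\item $q\to p$ with $c=B(j-i)$, when $p$ in layer $i$ and $q$ in layer $j$ have opposite literals.
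\item $v_0\to q$ and $p\to v_k$ with $c=-W$, for all $p$ and $q$.
\end{enumerate}
All arcs go forward in the order that lists $v_0$, the vertices $q$, then $v_1,\dots,v_{k-1}$, the vertices $p$, and $v_k$. The unique source is $s=v_0$ and the unique sink is $t=v_k$.

\begin{lemma}\label{lem:sat}
The cone $\sigma_{D,c}$ is Gorenstein if and only if the formula is unsatisfiable.
\end{lemma}
\begin{proof}
Every linked point has an integer coordinate $y_t\ge-1$. The value $-1$ occurs: take $y_t=-1$, put the other $v_i$ at $0$, all $p$ at $Bk$, and all $q$ at $-Bk$. By Lemma~\ref{lem:weighted}, we must show that the formula is satisfiable exactly when some linked point has $y_t\ge0$.

Given a satisfying assignment, put all $v_i$ and all vertices with true literals at $0$. Put the remaining $p$ at $Bk$ and the remaining $q$ at $-Bk$. This point lies in $Q$. It is linked because each layer contains a true literal.

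Conversely, let $y_t\ge0$, and let $\Gamma$ be a simple path of tight arcs from $s$ to $t$. Then $y_t$ is the signed sum of $c$ along $\Gamma$. An arc of kind (5) can only be traversed forward, and all other arcs have $|c|\le Bk$. So $\Gamma$ has no arc of kind (5), and it is not the arc $v_0\to v_k$.

Cut $\Gamma$ into segments at the vertices $v_i$. Consider a segment with interior vertices, and let its ends be $v_a$ and $v_b$ with $a<b$. The neighbor of $v_a$ on it lies in a layer $i\in\{a,a+1\}$, and the neighbor of $v_b$ lies in a layer $j\in\{b,b+1\}$. The quantity $y+B\cdot(\text{layer})$ is constant along tight arcs of kind (4). Using the arcs of kind (1), we get
\[B(i-j)=y_{v_b}-y_{v_a}\ge-2k>-B.\]
So $i\ge j$. Since $i\le a+1\le b\le j$, it follows that $i=j=b=a+1$ and $y_{v_b}=y_{v_a}$.

Thus $\Gamma$ visits $v_0,\dots,v_k$ in order, and $y$ changes by $0$ or $-2$ along each segment. As $y_t\ge0$, every change is $0$, and so every layer has a vertex at which $y=0$. Choose one in each layer, and make the chosen literal of each variable true. By the arcs of kind (4), the chosen literal of a clause is not opposite to a true literal. Hence the formula is satisfied.
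\end{proof}

\begin{theorem}\label{thm:hard}
Given an integer matrix $A$, it is \coNP-complete to decide whether $\sigma_A$ is Gorenstein, and the same holds for $\Q$-Gorenstein. The problem remains hard when all of the following hold.
\begin{enumerate}
\item[(a)] The entries of $A$ are $0,\pm1$, and removing one row leaves a totally unimodular matrix.
\item[(b)] The columns of $A$ generate $\sigma_A^\vee\cap M$.
\item[(c)] The columns of $A$ lie on an affine hyperplane at height one, and so they are all the lattice points of a normal lattice polytope.
\end{enumerate}
\end{theorem}
\begin{proof}
A ray generator has polynomial size and can be verified in polynomial time. If the equations $w(C)=1$ have no rational solution, then some $\operatorname{rank}A+1$ or fewer of them have none. If they have a rational solution but no integer one, then the same is true for a maximal linearly independent set of ray generators. Both conditions can be checked in polynomial time, so both problems are in \coNP.

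Hardness follows from Lemma~\ref{lem:sat}, and it remains to arrange (a) and (c). Number the vertices by a function $\tau\colon V\to\{0,\dots,|V|-1\}$ which increases along arcs. Replacing $c_{ij}$ by $c_{ij}+W(\tau_j-\tau_i)$ translates $Q$, and it makes $c$ nonnegative and polynomially bounded. Put $\rho=(2\max c+1)\tau$. Replace each arc $i\to j$ by a directed path with $\rho_j-\rho_i-c_{ij}$ arcs, giving $c_{ij}$ of them the value $1$ and the others the value $0$. Points of the old polyhedron are exactly the restrictions of points of the new one, and an old arc is tight exactly when its whole path is tight. So condition (c) of Lemma~\ref{lem:weighted} is unaffected.

The new matrix satisfies (a), and it satisfies (b) by Lemma~\ref{lem:weighted}. Finally, $\rho$ extends to the new vertices so that $\rho_j-\rho_i=1+c_{ij}$ on every new arc. Then $(\rho,1)$ takes the value $1$ on every column, which gives (c).
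\end{proof}

\section{Conclusion}\label{sec:conclusion}

We close with three problems that our methods leave open. The matrices in Theorem~\ref{thm:hard} have small entries but large minors. So there is room between Theorems~\ref{thm:alg} and~\ref{thm:hard} in a different direction.

\begin{question}
Fix $\Delta\ge2$. Can the Gorenstein property of $\sigma_A$ be decided in polynomial time when all maximal minors of $A$ are at most $\Delta$ in absolute value?
\end{question}

The proof of Theorem~\ref{thm:segre} treats all unimodular cones at once. In contrast, Algorithm~\ref{alg:main} relies on Seymour's decomposition and, through~\cite{BCS}, on the structure of Pfaffian bipartite graphs.

\begin{question}
Is there a polynomial time algorithm which finds a face $\sigma_{p,q}$ with $p\ne q$ using only linear programming and regularity?
\end{question}

Finally, we have not given a construction of all Gorenstein unimodular cones. Weightable digraphs are constructed in~\cite{BCS}, and Theorem~\ref{thm:split} describes how pieces are glued. The main missing case is that of posets.

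\begin{question}
Can every Gorenstein braid cone be built by explicit gluing operations from braid cones of bounded posets and the cones $\sigma_{p,p}$?
\end{question}

\begin{thebibliography}{HLMMV}

\bibitem[AF]{AF} M.~Aprile and S.~Fiorini, \emph{Regular matroids have polynomial extension complexity}, Math. Oper. Res. 47 (2022), 540--559.

\bibitem[BCS]{BCS} E.~Berger, D.~Carter and P.~Seymour, \emph{When all directed cycles have the same weight}, arXiv:2601.12746.

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric Varieties}, American Mathematical Society, 2011.

\bibitem[DK]{DK} M.~Dinitz and G.~Kortsarz, \emph{Matroid secretary for regular and decomposable matroids}, SIAM J. Comput. 43 (2014), 1807--1830.

\bibitem[DRS]{DRS} J.~De Loera, J.~Rambau and F.~Santos, \emph{Triangulations}, Springer, 2010.

\bibitem[FGLS]{FGLS} F.~Fomin, P.~Golovach, D.~Lokshtanov and S.~Saurabh, \emph{Spanning circuits in regular matroids}, arXiv:1607.05516.

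\bibitem[GMO]{GMO} H.~Gabow, S.~Maheshwari and L.~Osterweil, \emph{On two problems in the generation of program test paths}, IEEE Trans. Software Eng. 2 (1976), 227--231.

\bibitem[HKMM]{HKMM} T.~Hall, M.~K\"olbl, K.~Matsushita and S.~Miyashita, \emph{Nearly Gorenstein polytopes}, Electron. J. Combin. 30 (2023).

\bibitem[HLMMV]{HLMMV} T.~Hibi, M.~Laso\'n, K.~Matsuda, M.~Micha{\l}ek and M.~Vodi\v{c}ka, \emph{Gorenstein graphic matroids}, arXiv:1905.05418.

\bibitem[HM]{HM} J.~Hallam and J.~Machacek, \emph{Gorenstein braid cones and crepant resolutions}, arXiv preprint, December 2021.

\bibitem[HMP]{HMP} J.~Herzog, F.~Mohammadi and J.~Page, \emph{Measuring the non-Gorenstein locus of Hibi rings and normal affine semigroup rings}, arXiv:1903.05847.

\bibitem[HSW]{HSW} K.~Heuer, R.~Steiner and S.~Wiederrecht, \emph{Even circuits in oriented matroids}, arXiv:2010.08988.

\bibitem[KBBEG]{KBBEG} L.~Khachiyan, E.~Boros, K.~Borys, K.~Elbassioni and V.~Gurvich, \emph{Generating all vertices of a polyhedron is hard}, Discrete Comput. Geom. 39 (2008), 174--190.

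\bibitem[LM]{LM} M.~Laso\'n and M.~Micha{\l}ek, \emph{Gorenstein matroids}, arXiv:2005.08359.

\bibitem[Mat]{Mat} K.~Matsushita, \emph{Toric rings associated with root systems and conic divisorial ideals via matroid theory}, arXiv:2605.02532.

\bibitem[OH]{OH} H.~Ohsugi and T.~Hibi, \emph{Special simplices and Gorenstein toric rings}, arXiv:math/0503666.

\bibitem[Oxl]{Oxley} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem[PY]{PY} C.~Papadimitriou and M.~Yannakakis, \emph{On recognizing integer polyhedra}, Combinatorica 10 (1990), 107--109.

\bibitem[Sch]{Sch} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem[Sey]{Sey} P.~Seymour, \emph{Decomposition of regular matroids}, J. Combin. Theory Ser. B 28 (1980), 305--359.

\bibitem[Sta]{Sta} R.~Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete Math. 6 (1980), 333--342.

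\bibitem[Sul]{Sul} S.~Sullivant, \emph{Compressed polytopes and statistical disclosure limitation}, Tohoku Math. J. 58 (2006), 433--445.

\end{thebibliography}

\end{document}
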